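\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\operatorname{T}}
\newcommand{\h}{\operatorname{ht}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[A square root law for escape of mass]{High entropy invariant measures on the space of lattices: a square root law for escape of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a diagonal element acting on the space of unimodular lattices in $\R^n$, we find to second order the largest entropy of an invariant probability measure which puts a given mass above a given large height. The second term is an explicit multiple of the square root of the Haar measure of that region. The formula holds for all diagonal elements except those of $\SL_3$ and one family in $\SL_4$, and we prove that it fails for these.
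\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$ and let $X=\SL_n(\Z)\backslash\SL_n(\R)$ be the space of unimodular lattices in $\R^n$. We study the map $\T(x)=xa$, where $a=\diag(e^{\alpha_1},\dots,e^{\alpha_n})\ne1$ has determinant one. We use the maximum norm $\|\cdot\|$ and write $\h(x)=\max_{0\ne v\in x}\|v\|^{-1}$. The set of lattices of height at least $M$ is denoted by $X_{\ge M}$, and its complement by $X_{<M}$. In \cite{Kad} Kadyrov obtained the following.

\begin{thm}\label{thm:previous}
Let $n=d+1$ and $a=\diag(e^{1/d},\dots,e^{1/d},e^{-1})$. Given $\epsilon>0$ and $M\ge1$, some $\T$-invariant probability measure satisfies both $\mu(X_{\ge M})>1-\epsilon$ and $h_\mu(\T)>d-\epsilon$. Thus invariant measures can lose all their mass while keeping entropy $d$ in the limit.
\end{thm}

The optimal form of this statement, for an arbitrary $a$, is the evaluation of
$$H(M,\epsilon)=\sup\{h_\mu(\T):\mu(X_{\ge M})\ge1-\epsilon\}.$$
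Here and below $\mu$ runs over $\T$-invariant probability measures. Put
$$h_0=\sum_{i<j}|\alpha_i-\alpha_j|,\qquad \chi=\sum_{\alpha_i>0}\alpha_i,\qquad \kappa=\frac{2^{n-1}}{\zeta(n)}M^{-n}.$$
Then $h_0$ is the maximal entropy, attained by the Haar measure $m_X$, and $\kappa\sim m_X(X_{\ge M})$ as $M\to\infty$.

Earlier work concerns the limiting value $h_0-(1-\epsilon)\chi$. When $a$ has two eigenvalues, the upper bound is due to Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} and the lower bound to Kim \cite{Kim}. For general $a$, Mor proved the upper bound and announced its sharpness \cite{Mor1,Mor2}. Related dimension spectra are computed in \cite{DFSU,Mir}. At finite height, the upper bounds in \cite{ELMV,EinKad} have an error $O(\log\log M/\log M)$. We determine the true second term.

Call $a$ \emph{exceptional} if $n=3$, or if $n=4$ and $a$ has two eigenvalues, each of multiplicity two.

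\begin{thm}\label{thm:main}
If $a$ is not exceptional then, as $M\to\infty$ and uniformly in $\epsilon\in(0,1]$,
$$H(M,\epsilon)=h_0-(1-\epsilon)\chi+\Big(4\sinh(\chi/2)\sqrt{\epsilon(1-\epsilon)}+o(1)\Big)\sqrt\kappa.$$
If $a$ is exceptional then this formula fails for every $\epsilon\in(0,1)$, because
$$\liminf_{M\to\infty}\frac{H(M,\epsilon)-h_0+(1-\epsilon)\chi}{\sqrt\kappa}>4\sinh(\chi/2)\sqrt{\epsilon(1-\epsilon)}.$$
\end{thm}

For the element of Theorem~\ref{thm:previous} and any $d\ne2$ this reads
$$H(M,\epsilon)=d+\epsilon+\bigg(4\sinh(1/2)\sqrt{\frac{2^d\epsilon(1-\epsilon)}{\zeta(d+1)}}+o(1)\bigg)M^{-(d+1)/2}.$$
For $d=2$ the entropy is larger still. Maximizing over $\epsilon$ gives the best error term in the inequality between entropy and mass.

\begin{cor}
If $a$ is not exceptional, then
$$h_\mu(\T)\le h_0-\chi\,\mu(X_{\ge M})+\big(2\sinh(\chi/2)+o(1)\big)\sqrt\kappa$$
uniformly in $\mu$, and the constant $2\sinh(\chi/2)$ cannot be lowered.
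\end{cor}

For exceptional $a$ we prove only the lower bound, and do not determine the second term. A similar exception is known for Dirichlet improvable vectors, which correspond to $\epsilon=0$ and the element of Theorem~\ref{thm:previous}. By Cheung and Chevallier \cite{CC} and Yang and Zhu \cite{YZ}, their Hausdorff dimension exceeds its limiting value by a quantity of order $\sqrt\kappa$ if $n=3$ and of order $\kappa$ if $n\ge4$.

For $\beta\ge0$ let
$$P_M(\beta)=\sup_\mu\big(h_\mu(\T)+\beta\mu(X_{\ge M})\big)-h_0,$$
and put $B=2\sinh(\chi/2)$. We will deduce Theorem~\ref{thm:main} from the next statement.

\begin{thm}\label{thm:pressure}
There is a constant $c_a\ge0$, positive exactly when $a$ is exceptional, with the following property. Fix $s_0,\sigma_0>0$ and let $s=s_0\sqrt\kappa$, $\sigma=\sigma_0\sqrt\kappa$. For all large $M$:
\begin{enumerate}
\item if $s_0\sigma_0<B^2+c_a\sigma_0^{-2}$, then $P_M(\chi+s-\sigma)\ge s$;
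\item if $s_0\sigma_0>B^2$ and $a$ is not exceptional, then $P_M(\chi+s-\sigma)\le s$;
\item $P_M(\beta)\ge\max\{0,\beta-\chi\}$ for every $\beta\ge0$.
\end{enumerate}
\end{thm}

The relation $s\sigma=B^2\kappa$ is what one would get from a Markov chain with two states which enters $X_{\ge M}$ with probability $(1-e^{-\chi})\kappa$ and stays there with probability $e^{-\chi}$. For the lower bound we concatenate long excursions, with free choice of their lengths and starting times. In the exceptional cases a plane of small covolume can link two excursions, a mechanism used for $n=3$ in \cite{CC,YZ}. For the upper bound we build a Margulis function in the tradition of \cite{EMM,KKLM}. Its main part is a Siegel transform. The remainder is controlled by linear functionals of the logarithms of the successive minima, an idea that we take from \cite{Mor1,Mor2}.

In \S\ref{sec:prelim} we collect preliminaries and derive Theorem~\ref{thm:main} from Theorem~\ref{thm:pressure}. In \S\ref{sec:pressure} the latter is reduced to two statements about a random walk. The first is proved in \S\ref{sec:exc}, and the second in \S\ref{sec:setup} and \S\ref{sec:construction}.

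\section{Preliminaries}\label{sec:prelim}
Permuting the coordinates or inverting $a$ does not change $H$ or $P_M$. So we assume that $\alpha_1\ge\dots\ge\alpha_n$ and that the number $p$ of positive $\alpha_i$ is at most $n/2$. We put $q=n-p$ and $\delta=1/M$. Vectors are rows, and $M$ is always large.

\subsection{Successive minima and mean values}
Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of $x\in X$, and let $g_k=\lambda_{k+1}/\lambda_k$. We use the following standard facts. The primitive sublattice spanned by the first $k$ minimal vectors has covolume $\asymp\lambda_1\cdots\lambda_k$. In particular
\begin{equation}\label{eqn:gaps}
\lambda_1\cdots\lambda_n\asymp1,\qquad \lambda_1^{-n}\asymp\prod_k g_k^{n-k},\qquad\lambda_n^n\asymp\prod_kg_k^k.
\end{equation}
The ball of radius $r$ contains $\asymp\prod_i\max\{1,r/\lambda_i\}$ points of $x$. The $i$th minimum of the dual lattice is $\asymp1/\lambda_{n+1-i}$. We choose measurably a shortest nonzero vector $v(x)$ of $x$ and a shortest nonzero vector $w(x)$ of its dual.

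By the formulas of Siegel and Rogers \cite{Sie,Rog}, the $m_X$-mean of the sum of a function $\phi\ge0$ over the primitive vectors of $x$ is $\zeta(n)^{-1}\int\phi$. For $n\ge3$, the mean of the sum of $\phi(e,e')$ over all bases $(e,e')$ of primitive sublattices of rank two is $(\zeta(n)\zeta(n-1))^{-1}\iint\phi$. An independent pair of primitive vectors has a unique expression $(v,v')=(e,je+Ne')$ with $0\le j<N$ and $\gcd(j,N)=1$. We call $N$ its \emph{index}. With Euler's function $\varphi$ we obtain
\begin{equation}\label{eqn:pairs}
\int_X\sum_{(v,v')\text{ of index }N}\phi(v,v')\,dm_X=\frac{\varphi(N)N^{-n}}{\zeta(n)\zeta(n-1)}\iint\phi .
\end{equation}

\subsection{A random walk}
Let $U^+$ be the group of all $u$ with $a^tua^{-t}\to1$ as $t\to\infty$. Let $G^-$ be the group of all $b\in\SL_n(\R)$ for which $a^{-t}ba^t$ stays bounded. Let $u_1,u_2,\dots\in U^+$ be independent random elements with a common smooth compactly supported density, positive at the identity. For a lattice $x$ put
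$$x_t=xu_1a\cdots u_ta=xu^{(t)}a^t,\qquad u^{(t)}=u_1(au_2a^{-1})\cdots(a^{t-1}u_ta^{1-t}).$$
We define $v_t$ for a vector $v$ in the same way. The products $u^{(t)}$ converge to an element $u^{(\infty)}$. Conditioning on $u_2,u_3,\dots$ shows that the densities of $u^{(t)}$, $1\le t\le\infty$, are bounded in every $C^l$ norm. The density of $u^{(\infty)}$ is positive at the identity. Moreover $xu^{(\infty)}a^t=x_tu'$, where $u'$ has the law of $u^{(\infty)}$.

Let $b\in G^-$ be a further independent element with a smooth compactly supported density. Then $\mathbf g=u^{(\infty)}b$ has such a density on $\SL_n(\R)$. Fix a small $\theta>0$. We take the supports so small that all $u^{(t)}$ and $a^{-t}ba^t$, together with their inverses and transposes, are within $\theta$ of the identity in operator norm. Thus
\begin{equation}\label{eqn:shadow}
\mathbf ga^t=u^{(t)}a^tk_t\quad\text{with }\|k_t^{\pm1}-1\|\le3\theta\qquad(t\ge0).
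\end{equation}
Write $M^\pm=(1+3\theta)^{\pm1}M$. Implied constants may depend on $a,s_0,\sigma_0$ and the walk, but not on $M$ or $x$. Those in $O(\theta)$ depend only on $a$.

Given $\beta,s>0$, define
$$W_t=\exp\big(-st+\beta\,\#\{0\le j<t:x_j\in X_{\ge M}\}\big),\qquad \cL F(x)=\E_x[W_1F(x_1)],$$
where $\E_x$ is the expectation for the walk started at $x$.

\subsection{Entropy and the Variational Principle}
\begin{lem}\label{lem:var}
\begin{enumerate}
\item If $\sup_t\E_xW_t$ is a locally bounded function of $x$, then $P_{M^+}(\beta)\le s$.
\item If $\sum_t\E_x[W_t;\,x_0,\dots,x_t\in K]=\infty$ for some $x$ and some compact set $K$, then $P_{M^-}(\beta)\ge s$.
\end{enumerate}
\end{lem}
\begin{proof}
We fix a metric on $X$ induced by a left invariant Riemannian metric. The map $\T$ extends to a homeomorphism of the one point compactification $X^*$, and the inclusion $X\to X^*$ is uniformly continuous. Let $U_r$ be the ball of radius $r$ in $U^+$. The set $a^tU_ra^{-t}$ has Haar measure $\asymp_r e^{-h_0t}$.

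(1) It is enough to consider an ergodic $\mu$. Let $\eta>0$. By Katok's entropy formula \cite[Theorem 1.1]{Kat} on $X^*$, there is $r>0$ such that, for large $t$, every set of measure at least $1/2$ contains a $(t,r)$-separated set of $e^{(h_\mu(\T)-\eta)t}$ points. By the ergodic theorem we may take these points in a fixed compact set, each making at least $(\mu(X_{\ge M^+})-\eta)t$ visits to $X_{\ge M^+}$ before time $t$.

Let $r'$ be much smaller than $r$ and $\theta$. For some $x$ in a fixed finite set, a fixed proportion of the points have the form $xub'$ with $u\in U^+$ and $b'\in G^-$ within $r'$ of the identity. The corresponding sets $ua^tU_{r'}a^{-t}$ are disjoint. Each contains $u^{(\infty)}$ with probability $\gg_{r'} e^{-h_0t}$. On that event $x_j\in X_{\ge M}$ whenever $xub'a^j\in X_{\ge M^+}$ and $j<t$. Since $\E_xW_t$ is bounded, $h_\mu(\T)+\beta\mu(X_{\ge M^+})-h_0-s\le(1+\beta)\eta$.

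(2) Let $r$ be much smaller than $\theta$ and than the injectivity radius of the $1$-neighbourhood of $K$. Choose $\phi\in C_c(X)$ with $0\le\phi\le\beta\one_{X_{\ge M^-}}$, such that $\phi(yk)=\beta$ whenever $y\in K\cap X_{\ge M}$ and $\|k-1\|\le2\theta$. Consider the values of $u^{(\infty)}$ on the event $x_0,\dots,x_t\in K$. Among them take a maximal set $S$ with $u^{-1}\tilde u\notin a^tU_ra^{-t}$ for distinct $u,\tilde u\in S$. Then
$$\E_x[W_t;\,x_0,\dots,x_t\in K]\ll e^{-(h_0+s)t}\sum_{u\in S}\exp\sum_{j<t}\phi(xua^j).$$
Divide $S$ into $O_r(1)$ parts, in each of which $u^{-1}\tilde u\in U_r$. Looking at the first $j$ with $a^{-j}u^{-1}\tilde ua^j\notin U_r$, we see that the points $xu$ from one part are $(t+1,r'')$-separated in $X^*$, with $r''>0$ independent of $t$. So the topological pressure of $\phi$ on $X^*$ is at least $h_0+s$. By the Variational Principle \cite[Theorem 9.10]{Wal}, this pressure is the supremum of $h_\mu(\T)+\int\phi\,d\mu$ over invariant measures on $X^*$. The point at infinity contributes zero, and the claim follows.
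\end{proof}

\subsection{Some deductions}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:pressure}(3) with $\beta\to\infty$, there are measures with $\mu(X_{\ge M})$ arbitrarily close to $1$. Since entropy is affine, $H(M,\cdot)$ is a finite, concave and nondecreasing function on $(0,1]$. Taking a supporting line gives
$$H(M,\epsilon)=h_0+\inf_{\beta\ge0}\big(P_M(\beta)-(1-\epsilon)\beta\big).$$
With $\pi_M(z)=P_M(\chi+z\sqrt\kappa)/\sqrt\kappa$ this becomes
$$G_M(\epsilon):=\frac{H(M,\epsilon)-h_0+(1-\epsilon)\chi}{\sqrt\kappa}=\inf_z\big(\pi_M(z)-(1-\epsilon)z\big).$$
Every real $z$ equals $s_0-\sigma_0$ for exactly one pair of positive numbers with $s_0=B^2/\sigma_0+c_a/\sigma_0^3$. Lowering both numbers by the same small amount and using (1), we get $\liminf\pi_M(z)\ge s_0$. This holds locally uniformly in $z$, because the $\pi_M$ are $1$-Lipschitz. By (3) we have $\pi_M(z)\ge\max\{0,z\}$. Hence $G_M\ge0$, and for fixed $\epsilon\in(0,1)$ large values of $|z|$ may be ignored. Therefore
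$$\liminf_{M\to\infty}G_M(\epsilon)\ge\min_{\sigma_0>0}\Big(\epsilon\big(B^2/\sigma_0+c_a/\sigma_0^3\big)+(1-\epsilon)\sigma_0\Big).$$
The minimum is $2B\sqrt{\epsilon(1-\epsilon)}$ if $c_a=0$, and is strictly larger if $c_a>0$.

Now let $a$ be non-exceptional. If $s_0\sigma_0>B^2$ and $M$ is large, then (2) gives $G_M(\epsilon)\le\epsilon s_0+(1-\epsilon)\sigma_0$ for all $\epsilon$. Finitely many such pairs give the upper bound to any prescribed accuracy, uniformly in $\epsilon$. The lower bound is also uniform. Indeed, concave functions which converge on $(0,1)$ converge locally uniformly, $G_M\ge0$, and the limit vanishes at $0$ and $1$.
\end{proof}

\section{The proof of Theorem~\ref{thm:pressure}}\label{sec:pressure}
An \emph{excursion} of the walk is a maximal interval of times $j$ with $x_j\in X_{\ge M}$. In the next two theorems $\theta$ is small and $M$ is large.

\begin{thm}\label{thm:exc}
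There are constants $L_0$ and $c_a\ge0$, depending only on $a$, with $c_a>0$ exactly when $a$ is exceptional, such that the following holds. For $x\in X_{<M}$, $t\ge\log^2M$ and $L\ge1$, the probability that $\{t+1,\dots,t+L\}$ is an excursion is at least
$$p_L=\big((1-O(\theta))B^2\kappa+c_a\kappa^2L^2\one_{L\ge L_0}\big)e^{-\chi L}.$$
\end{thm}

\begin{thm}\label{thm:super}
Let $a$ be non-exceptional. There is $C_a$, depending only on $a$, such that if
$$s\asymp\sigma\asymp\sqrt\kappa,\qquad s\sigma\ge(1+C_a\theta)B^2\kappa,\qquad\beta=\chi+s-\sigma,$$
then some locally bounded function $\mathcal F$ on $X$ satisfies $\inf\mathcal F>0$ and $\cL\mathcal F\le\mathcal F$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Replacing $M$ by $M^\pm$ multiplies $\kappa$ by $1+O(\theta)$. The hypotheses in (1) and (2) are strict inequalities and $\theta$ can be taken as small as we like. So it suffices to verify the hypotheses of Lemma~\ref{lem:var}. For (2), Theorem~\ref{thm:super} gives $\E_xW_t\le\mathcal F(x)/\inf\mathcal F$, as required.

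For the lower bounds consider
$$Q=\sum_{t\ge\log^2M}\ \sum_{L\ge1}e^{-s(t+L+1)}(e^{\beta L}-1)p_L .$$
In the situation of (1), with $\beta=\chi+s-\sigma$, we have
$$Q\ge(1-O(\theta))\frac1s\Big(\frac{B^2\kappa}\sigma+\frac{c_a\kappa^2}{\sigma^3}\Big)>1.$$
In (3), the bound $P_M\ge0$ comes from $m_X$. If $\beta>\chi$ we take $s=\beta-\chi$, and then $Q=\infty$. In either case the sum over some finite set $\mathcal A$ of pairs $(t,L)$ is at least $1$.

Start the walk in $X_{<M}$. By a \emph{cycle} of type $(t,L)$ we mean $t$ arbitrary steps, then an excursion of length $L$, then the step back into $X_{<M}$. Give it the weight $e^{-s(t+L+1)}(e^{\beta L}-1)$. Consider all sequences of $k$ consecutive cycles with types in $\mathcal A$, beginning at time $0$. By Theorem~\ref{thm:exc} and the Markov property, the expected sum of the products of their weights is at least $1$.

On a given path, a sequence of cycles ending at time $t'$ is determined by the set of excursions that it uses. Also
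$$W_{t'}=e^{-st'}\prod_I\big(1+(e^{\beta|I|}-1)\big),$$
where $I$ runs over the excursions before $t'$. So the total weight of the sequences ending at $t'$, for all $k$ together, is at most $W_{t'}$. Since $\mathcal A$ is finite, all cycles stay in one compact set. Summing over $k$ gives the hypothesis of Lemma~\ref{lem:var}(2).
\end{proof}

\section{Counting excursions}\label{sec:exc}
Let $\mathcal E_L$ be the set of $x$ such that $xa^j\in X_{\ge M^+}$ for $1\le j\le L$, while $x$ and $xa^{L+1}$ lie in $X_{<M^-}$.

\begin{lem}\label{lem:haar}
For suitable $c_a$ and $L_0$ we have $m_X(\mathcal E_L)\ge p_L$.
\end{lem}
\begin{proof}
In this proof implied constants depend only on $a$. The vectors with $\|va^j\|\le1/M^+$ for $1\le j\le L$ form a box of volume $(2/M^+)^ne^{-\chi(L-1)}$. Let $V_L$ be the part of the box where $\|v\|$ and $\|va^{L+1}\|$ both exceed $1/M^-$. The first condition involves only the contracting coordinates, and the second only the expanding ones. Each holds on a proportion $1-e^{-\chi}+O(\theta)$ of the box. As $e^\chi(1-e^{-\chi})^2=B^2$, we get
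$$\vol V_L=(1+O(\theta))(2\delta)^nB^2e^{-\chi L}.$$

Let $A=\max|\alpha_i|$. Call $x$ \emph{clean} if neither $x$ nor $xa^{L+1}$ has two independent vectors of norm at most $e^A\delta$. A clean lattice with a primitive vector $v\in V_L$ lies in $\mathcal E_L$, and it determines $\pm v$. For $n=2$ every lattice is clean. For $n\ge3$, summing \eqref{eqn:pairs} over $N$ shows that the lattices which are not clean contribute $O(\delta^n\vol V_L)$ to the mean number of such $v$. By Siegel's formula we have found a subset of $\mathcal E_L$ of measure $(1-O(\theta))B^2\kappa e^{-\chi L}$.

Now let $a$ be exceptional, so that $(n-2)A=\chi$, and let $L$ be large. Take integers $L_1,L_3\in[0.45L,0.49L]$ and put $L_2=L-L_1-L_3$. Consider the pairs with $v\in V_{L_1}$ and $v'a^{L-L_3}\in V_{L_3}$. We require the coordinates of $v$ to be positive and those of $v'$ to alternate in sign. We also require each coordinate to be, in absolute value, at least a small constant times its maximum on the corresponding box. These pairs form a set of volume $\gg\kappa^2e^{-\chi(L_1+L_3)}$.

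For $L_1\le j\le L-L_3$ we have $\|va^j\|\,\|v'a^j\|\ll\delta^2e^{AL_2}$. Suppose that $v,v'$ are primitive in $x$, with index $N\in[Ce^{AL_2},2Ce^{AL_2}]$ for a large constant $C$. Let $\Lambda$ be the primitive sublattice of rank two containing them. By Minkowski's theorem, $\Lambda a^j$ has a nonzero vector shorter than $1/M^+$ for these $j$. Hence $xa^j\in X_{\ge M^+}$ for all $1\le j\le L$. By \eqref{eqn:pairs} the mean number of such pairs is
\begin{equation}\label{eqn:two}
\gg\kappa^2e^{-\chi(L_1+L_3)}e^{-(n-2)AL_2}=\kappa^2e^{-\chi L}.
\end{equation}

We claim that at least half of this mean comes from clean lattices. By the choice of signs, the minor formed by the first two coordinates of $va^{L+1}$ and $v'a^{L+1}$ has absolute value
$$\gg\delta^2e^{(\alpha_1+\min\{0,\alpha_2\})L_3}\ge\delta^2e^{\chi L_3/2}.$$
So $\Lambda a^{L+1}$ has covolume $\gg\delta^2e^{\chi L/10}$. For $L\ge L_0$ it therefore has no vector of norm at most $e^A\delta$ independent of $v'a^{L+1}$. The last two coordinates give the same conclusion for $\Lambda$ and $v$.

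It remains to exclude short vectors outside $\Lambda$. In the unfolded integral \eqref{eqn:pairs}, once $\Lambda$ is given, the lattice $x/\Lambda$ is Haar distributed among lattices of its covolume, and each nonzero coset of $\Lambda$ in $x$ is uniformly distributed in its affine plane. Thus the conditional mean number of points of $x\setminus\Lambda$ in a symmetric convex body is at most the volume of the body. For $n=4$ this is Siegel's formula in the quotient. For $n=3$ it holds because the areas of parallel sections decrease away from the origin. The two bodies that concern us have volume $O(\delta^n)$, and the claim follows.

A clean lattice with such a pair lies in $\mathcal E_L$ and determines $\pm v$, $\pm v'$, $L_1$ and $L_3$. It was not counted before, since $L_1<L$. Summing \eqref{eqn:two} over the $\gg L^2$ choices of $(L_1,L_3)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
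We use the effective equidistribution of expanding horospheres, see \cite{KM} and \cite[\S2]{KMi}. It provides $c,C,l>0$ such that
$$\Big|\int_{U^+}\phi(u)\psi(xua^t)\,du-\int\phi\,du\int\psi\,dm_X\Big|\ll\|\phi\|_{C^l}\|\psi\|_{C^l}e^{-ct}$$
whenever $x\in X_{<M}$, $t\ge C\log M$, $\psi\in C_c^\infty(X)$, and $\phi$ is smooth and supported in the unit ball.

Let $\psi(y)$ be the probability that $y\mathbf g\in\mathcal E_L$. By \eqref{eqn:shadow}, on this event $\{1,\dots,L\}$ is an excursion of the walk started at $y$. The function $\psi$ is smooth, vanishes on $X_{\ge M}$, and has integral $m_X(\mathcal E_L)$. The injectivity radius of $X_{<M}$ is $\gg M^{-n}$, so differentiating the density of $\mathbf g$ gives $\|\psi\|_{C^l}\ll M^{O(1)}m_X(\mathcal E_L)$. Take for $\phi$ the density of $u^{(t)}$. We obtain $\E_x\psi(x_t)=(1+o(1))m_X(\mathcal E_L)$, uniformly in $x\in X_{<M}$, $L$ and $t\ge\log^2M$. Now apply Lemma~\ref{lem:haar} and halve $c_a$.
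\end{proof}

\section{Initial setup and a drift lemma}\label{sec:setup}
From now on the hypotheses of Theorem~\ref{thm:super} are in force. In particular $s\asymp\sigma\asymp\delta^{n/2}$ and $W_t\le e^{(\chi-\sigma)t}$. In this section $n\ge4$. We call $a$ \emph{degenerate} if $\alpha_2=\dots=\alpha_n$. With our normalization, the element of Theorem~\ref{thm:previous} is of this kind.

\subsection{Admissible exponents}
Let $\ell(x)=(\log\lambda_1,\dots,\log\lambda_n)$. For $\mathbf c\in\R^{n-1}$ put
$$F_{\mathbf c}=\prod_kg_k^{c_kk(n-k)/n}=e^{-\langle\gamma,\ell\rangle},$$
where $\gamma\in\R^n$ has sum zero and $\gamma_1+\dots+\gamma_k=c_kk(n-k)/n$. If every $c_k$ equals $n/2$, then $\gamma$ equals $\rho=(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$. For vectors $\gamma$ with sum zero define the concave function
$$D(\gamma)=\langle\rho,\alpha\rangle-\max_\pi\langle\pi(\rho-\gamma),\alpha\rangle,$$
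where $\pi$ runs over the permutations of the coordinates.

For a partition $\cP$ of $\{1,\dots,n\}$ into intervals, let $\gamma_\cP$ be obtained by averaging $\gamma$ over each interval. Call $\cP$ \emph{fine} if each interval has at most $n-2$ elements. We say that $\mathbf c$ is \emph{admissible} if $D(\gamma_\cP)>\chi$ for every fine $\cP$, and $D(\gamma_\cP)>0$ for the two partitions with an interval of $n-1$ elements. This is an open condition.

\begin{lem}\label{lem:adm}
The vectors $(\frac{n-1}2,\frac n2,\dots,\frac n2)$ and $(\frac n2,\dots,\frac n2,\frac{n-1}2)$ are admissible. If $a$ is not degenerate, so is $(p,\frac n2,\dots,\frac n2)$.
\end{lem}
\begin{proof}
Replacing $a$ by $a^{-1}$ and reversing the order of the coordinates exchanges the first two vectors. Our argument for the first does not use $p\le n/2$. So we may assume that $\mathbf c=(c_1,\frac n2,\dots,\frac n2)$ with $c_1=\frac{n-1}2$ or $c_1=p$. Put $\nu=c_1(n-1)/n$. Then $\rho-\gamma=(\frac{n-1}2-\nu)(1,-1,0,\dots,0)$.

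Let the intervals of $\cP$ have sizes $n_1,n_2,\dots$. For a set $S\subset\{1,\dots,n\}$ of $r$ elements, let $d_i$ be its density in the $i$th interval. Let $e(S)$ be the number of pairs in $S\times S^c$ whose entries lie in different intervals. The sum of the coordinates of $\rho-\rho_\cP$ over $S$ is at most $\frac12\sum n_i^2d_i(1-d_i)=\frac12(r(n-r)-e(S))$. Summation by parts gives
$$D(\gamma_\cP)\ge\sum_{r=1}^{n-1}(\alpha_r-\alpha_{r+1})\min_{|S|=r}J(S),\qquad\chi=\sum_{r=1}^{n-1}(\alpha_r-\alpha_{r+1})\chi_r,$$
where
$$J(S)=\tfrac12e(S)-\one_{n_1=1}\big(\tfrac{n-1}2-\nu\big)(d_1-d_2),\qquad\chi_r=\frac{\min\{rq,(n-r)p\}}n\le\frac{r(n-r)}n.$$
If $\cP$ has an interval of $n-1$ elements, then $e(S)=(n-1)|d_1-d_2|>0$, and so $J(S)>0$.

Let $\cP$ be fine. We have the identity
$$\frac{e(S)}2-\frac{r(n-r)}n=\sum_i\Big(\frac{n-n_i}2-1\Big)n_id_i(1-d_i)+\Big(\frac n2-1\Big)\sum_in_i\Big(d_i-\frac rn\Big)^2 .$$
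The right side is nonnegative, and it vanishes only if $n=4$ and $n_1=n_2=r=2$. This compares $J(S)$ with $\chi_r$ unless $n_1=1$ and $d_1=1>d_2$, which we now assume.

Let $m=n-1-n_2\ge1$. Suppose that $S$ omits $i\ge1$ elements of the second interval and $j$ of the last $m$ elements. Put $k=i+j=n-r$ and $\xi=i/n_2$. From $e(S)\ge k+(n_2-i)j+(m-j)i$ we get
\begin{equation}\label{eqn:J}
J(S)\ge\tfrac12(1-\xi)j(n_2+1)+\tfrac12\xi(n_2-1)(m-j)+\xi\nu\ge(1-\xi)Y+\xi\nu,
\end{equation}
where $Y=\frac12(j(n_2+1)+i(m-j))$. If $\xi<1$ then $n_2\ge i+1$, and hence $Y\ge j+im/2$.

Suppose that $c_1=p$. Then $\chi_r\le kp/n\le k/2$, which is at most $Y$ if $\xi<1$. Also $\chi_r\le pq/n\le\nu$, and $\chi_r=\nu$ only if $p=r=1$. So $J(S)\ge\chi_r$, with strict inequality unless $r=1$.

Suppose that $c_1=\frac{n-1}2$. Then $\nu>n/4\ge\chi_r$, so we may assume $\xi<1$. If $m\ge2$ then $Y\ge k>\chi_r$. If $m=j=1$ then $Y=\frac{n-1}2>\chi_r$. If $m=1$ and $j=0$, the middle expression in \eqref{eqn:J} is $\frac k{n-2}(\frac{n-3}2+\nu)$, which exceeds $k(n-1)/n\ge\chi_r$ because $n>3$. So $J(S)>\chi_r$.

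We have shown that $\min_{|S|=r}J(S)\ge\chi_r$ for all $r$, and that for a given $\cP$ equality is possible for at most one $r$. This is $r=2$ with $n=4$, or $r=1$ with $c_1=p$. If that $r$ were the only index with $\alpha_r>\alpha_{r+1}$, then $a$ would be exceptional or degenerate, respectively. Hence $D(\gamma_\cP)>\chi$.
\end{proof}

\subsection{The drift lemma}
For $C_1>1$ let $\tau\ge0$ be the first time at which the walk is in one of the sets
\begin{gather*}
\cK_0=\{\lambda_n\le C_1\lambda_1\},\qquad\cK_1=\{\lambda_n\le C_1\lambda_2,\ \lambda_1\le C_1\delta\},\\
\cK_2=\{\lambda_{n-1}\le C_1\lambda_1,\ \lambda_1\le C_1\delta\}.
\end{gather*}

\begin{lem}[Drift lemma]\label{lem:drift}
If $\mathbf c$ is admissible and the constant $C_1$ is large enough, then
$$\E_x\sum_{t\le\tau}W_tF_{\mathbf c}(x_t)\ll F_{\mathbf c}(x).$$
\end{lem}
\begin{proof}
Fix a complete flag in $\R^n$. For $g\in\SL_n(\R)$ define $\Delta(g)\in\R^n$ by requiring that $g$ multiply Euclidean volumes on the $k$th subspace by $e^{\Delta_1+\dots+\Delta_k}$. The average of $e^{-\langle\gamma',\Delta(a^t)\rangle}$ over all flags is the spherical function with real parameter $\rho-\gamma'$. By Harish-Chandra's estimate \cite[Proposition 7.15]{Kna} it is $\ll t^{O(1)}e^{-tD(\gamma')}$ for $t\ge1$. Now $\Delta(u^{(t)}ba^t)=\Delta(u^{(t)}a^t)+O(1)$, and the image of any flag under the bounded element $u^{(t)}b$ has bounded density. Therefore
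\begin{equation}\label{eqn:spherical}
\E\,e^{-\langle\gamma',\Delta(u^{(t)}a^t)\rangle}\ll t^{O(1)}e^{-tD(\gamma')},
\end{equation}
uniformly in the flag and in bounded $\gamma'$ with sum zero.

We modify $\langle\gamma,\ell\rangle$ near the walls of the cone $\{z_1\le\dots\le z_n\}$, much as in Arthur's truncation. Let $\Pi$ be the nearest point projection onto this cone. It is continuous and piecewise linear. If $\cP$ is the partition into the maximal intervals on which $\Pi z$ is constant, then $\Pi z=z_\cP$. In each such interval the first coordinate of $z$ is at least the mean, and the last is at most the mean.

For large $R$, let $\Phi$ be the convolution of $z\mapsto\langle\gamma,\Pi(z+R\rho)\rangle$ with a fixed smooth probability density, dilated so as to be supported in $\{\|z\|\le R/10\}$. Then $\bar F=e^{-\Phi\circ\ell}\asymp_RF_{\mathbf c}$, and the second derivatives of $\Phi$ are $O(1/R)$. The gradient $\gamma'=\nabla\Phi(\ell(x))$ is a convex combination of vectors $\gamma_\cP$. By the description of $\Pi$, every $\cP$ that occurs has two properties:
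\begin{itemize}
\item $g_k\ge e^{R/2}$ if $k$ and $k+1$ lie in different intervals;
\item $\lambda_j\le e^{nR}\lambda_i$ if $i$ and $j$ lie in the same interval.
\end{itemize}

Let $t_0$ be large, and take $R=t_0^2$ and $C_1\ge e^{nR}$. If $g_k\ge e^{R/2}$, the primitive sublattice spanned by the first $k$ minimal vectors keeps this role for $t_0$ steps. For all other $k$ we have $\gamma'_k=\gamma'_{k+1}$. Using the flag of minimal vectors of $x$, we deduce that
$$\Phi(\ell(x_{t_0}))-\Phi(\ell(x))=\langle\gamma',\Delta(u^{(t_0)}a^{t_0})\rangle+O(1),$$
with a constant independent of $t_0$.

Suppose that $x\notin\cK_0\cup\cK_1\cup\cK_2$. If $\lambda_1\le C_1\delta$, only fine partitions occur, and $W_{t_0}\le e^{\chi t_0}$. If $\lambda_1>C_1\delta$, the trivial partition does not occur, and $W_{t_0}\le1$. In both cases admissibility, the concavity of $D$ and \eqref{eqn:spherical} give $\E_x[W_{t_0}\bar F(x_{t_0})]\le\frac12\bar F(x)$, provided that $t_0$ is large enough. Hence $\E_x[W_{jt_0}\bar F(x_{jt_0});\,\tau\ge jt_0]\le2^{-j}\bar F(x)$. The lemma follows, since $W_t\bar F(x_t)$ changes by a bounded factor in $t_0$ steps.
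\end{proof}

\subsection{The auxiliary function}
Choose $c^*>n/2$ close to $n/2$. Let $F_1,F_2,F_3$ be the functions $F_{\mathbf c}$ for
$$\mathbf c=(p,c^*,\dots,c^*),\qquad(c^*,\dots,c^*,\tfrac{n-1}2),\qquad(\tfrac{n-1}2,c^*,\dots,c^*),$$
respectively. With a small constant $\eta>0$ put
$$F=\min\{F_1,F_2\},\qquad f=(\lambda_1^\eta+\sigma)F.$$
By Lemma~\ref{lem:adm}, openness and \eqref{eqn:gaps}, we can arrange that the drift lemma applies to $F_2$, $\lambda_1^\eta F_2$ and $F_3$, and also to $F_1$ and $\lambda_1^\eta F_1$ if $a$ is not degenerate. We fix one $C_1$ for all of them.

Both $F_1$ and $F_2$ have $c_1>0$ and $kc_k>n$ for $k\ge2$. Since $\lambda_1^{-1}\lambda_2^{1-n}\asymp\prod_{k\ge2}g_k^{n-k}$, comparing the exponents of each $g_k$ gives, for small $\eta$,
\begin{equation}\label{eqn:near}
\big(1+\log(\lambda_n/\lambda_2)\big)\lambda_1^{-1}\lambda_2^{1-n}\ll\lambda_1^{2\eta}F.
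\end{equation}
They also have $c_1\ge p$ and $(n-k)c_k>n$ for $2\le k\le n-2$. So where $g_{n-1}\ll1$ we have
\begin{equation}\label{eqn:wall}
\lambda_n^{n-1}\ll F,\qquad\text{and}\qquad\lambda_n^n\ll\lambda_1^\eta F\ \text{ if }p\ge2.
\end{equation}

If $a$ is degenerate, write $v=(v^+,v^-)\in\R\times\R^{n-1}$ and let $Z=\{v:\|v^-\|\le|v^+|\}$. Otherwise let $Z=\R^n$.

\begin{prop}\label{prop:V}
There are a constant $C_2\ge1$ and a locally bounded function $V\ge0$ with
$$\cL V\le V-f+C_2\big(\one_{\lambda_n\le C_2\lambda_1}+\omega_1(v(x))+\omega_2(w(x))\big),$$
where
$$\omega_1(v)=\|v\|^{-p}\big(\|v\|^\eta+\sigma+\one_{v\notin Z}\big)\one_{\|v\|\le C_2\delta},\qquad\omega_2(w)=\|w\|^{-\frac{n-1}2}\one_{\|w\|\le C_2\delta^{n-1}}.$$
\end{prop}
\begin{proof}
For a large constant $C\ge C_1$, let $\tau'\ge0$ be the first time at which the walk is in
$$\cK'=\{\lambda_n\le C\lambda_1\}\cup\cK_1'\cup\cK_2 .$$
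Here $\cK_1'=\cK_1\cap\{v(x)\notin Z\}$ if $a$ is degenerate, and $\cK_1'=\cK_1$ otherwise. Put $V(x)=\E_x\sum_{t<\tau'}W_tf(x_t)$. Then $V=f+\cL V$ outside $\cK'$, and $V=0$ on $\cK'$. On $\cK_1$ we have $F\asymp F_1\asymp\lambda_1^{-p}$. On $\cK_2$ we have $F\ll\|w(x)\|^{-(n-1)/2}$ and $\|w(x)\|\ll\delta^{n-1}$. One step changes $f$ and $F$ by bounded factors. So it is enough to prove $V\ll f$ in the non-degenerate case and $V\ll F$ in the degenerate case. The first of these is immediate from the drift lemma.

Let $a$ be degenerate. An element of $U^+$ fixes $v^-$ and adds a linear form in $v^-$ to $v^+$. Hence a vector $v\in Z$ stays in $Z$ along the walk, the ratio $\|v_t^-\|/|v_t^+|$ decreases geometrically, and $\|v_t\|\asymp e^{\chi t}\|v\|$. Identify $\R^n/\R v_t$ with $\{0\}\times\R^{n-1}$. The map induced by the next step is a homothety composed with a map $1+O(\theta\|v_t^-\|/|v_t^+|)$. So the quotient lattice changes, up to scale, by a map of bounded distortion.

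Suppose that $v=v(x)\in Z$, and let $t'$ be the first time at which $v_{t'}$ is not a shortest vector. We call $[0,t']$ a \emph{descent}. By the above, $g_2,\dots,g_{n-1}$ change by bounded factors during a descent, and $g_1(x_{t'})\asymp1$. As $p=1$, the function $F_1$ is comparable to $\lambda_1^{-1}$ times a monomial in $g_2,\dots,g_{n-1}$. Thus $W_tF_1(x_t)\ll e^{-\sigma t}F_1(x)$ for $t\le t'$. Since $\lambda_1(x_t)$ grows geometrically and is bounded, we get
\begin{equation}\label{eqn:descent}
\sum_{t\le t'}W_tf(x_t)+\max_{t\le t'}W_tF_1(x_t)\ll F_1(x).
\end{equation}

Now let $x$ be arbitrary. If $\tau<\tau'$, then $x_\tau\in\cK_1$ and a descent starts at time $\tau$. At its end all the $g_k$ are bounded, so it ends in $\cK'$ if $C$ is large. By \eqref{eqn:descent},
$$V(x)\ll\E_x\Big[\sum_{t\le\tau}W_tf(x_t)+\one_{\tau<\infty}W_\tau F(x_\tau)\Big].$$
The right side is $\ll F_2(x)$ by the drift lemma. We show that it is also $\ll F_1(x)$.

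We have $F_3=g_1^cF_1$ with $c>0$. If $g_1(x)\ll1$, the drift lemma for $F_3$ gives the bound. Otherwise let $v=v(x)$. As long as $v_t\notin Z$ we have $\|v_t\|=e^{\alpha_nt}\|v\|$, while $\lambda_2(x_t)\ge\frac12e^{\alpha_nt}\lambda_2(x)$. So $v_t$ remains shortest, and $g_1(x_t)\gg g_1(x)$ up to and including the time $t_1$ at which $v_t$ enters $Z$. Therefore
$$\E_x\sum_{t\le\min\{\tau,t_1\}}W_tF_1(x_t)\ll g_1(x)^{-c}F_3(x)=F_1(x).$$
At time $t_1$ either $g_1\ll1$, or a descent starts and ends at a lattice with $g_1\ll1$. The remaining times are thus covered by \eqref{eqn:descent}, the strong Markov property and the case $g_1\ll1$.
\end{proof}

\section{Construction}\label{sec:construction}
In this section we build the function $\mathcal F$ of Theorem~\ref{thm:super}. We allow $n=2$ again. The first step is to solve the corresponding problem for a single vector.

Let $\omega\ge0$ be an even function supported in $\{\|v\|\le r\}$, and put
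$$\phi(v)=\mathcal R_r\omega(v)=\E\sum_{t\ge0}\exp\big(-st+\beta\,\#\{0\le j<t:\|v_j\|\le r\}\big)\omega(v_t).$$
Separating the first step gives
\begin{equation}\label{eqn:resolvent}
\phi(v)=\omega(v)+e^{\beta\one_{\|v\|\le r}-s}\,\E\phi(vu_1a).
\end{equation}
Let $r^*=(1+3\theta)r$ and $\omega^*(y)=\sup\{\omega(v):\|y-v\|\le3\theta\|v\|\}$. We say that $\omega$ has \emph{size} at most $N$ if
$$\sum_{t\ge0}e^{(\chi-\sigma)t}\int_{\|y\|\le R}\omega^*(ya^t)\,dy\le\frac{NR^q}\sigma\qquad\text{for all }R\le r^*.$$
From $\vol\{y:\|y\|\le R,\ \|ya^t\|\le R'\}\le2^ne^{-\chi t}R^qR'^p$ we obtain the first two of the following examples.
\begin{itemize}
\item[(a)] For $c<p$ and $r_0\le r$, the function $\|v\|^{-c}\one_{\|v\|\le r_0}$ has size $O(r_0^{p-c})$. This follows by summing over dyadic $R'$.
\item[(b)] The function $\sigma\|v\|^{-p}\one_{\|v\|\le r}$ has size $O(1)$. Indeed, for $y$ in one dyadic shell, $ya^t$ lies in one of $O(t+1)$ dyadic shells.
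\item[(c)] For degenerate $a$, the function $\|v\|^{-1}\one_{v\notin Z}\one_{\|v\|\le r}$ has size $O(1)$. Indeed $\omega^*(y)\ll\|y^-\|^{-1}\one_{|y^+|\le2\|y^-\|}$, so the integral of $\omega^*(ya^t)$ over $y^+$ is $O(e^{-\chi t})$.
\end{itemize}
Below, $\sum'$ denotes a sum over the primitive vectors of $x$, taken up to sign.

\begin{lem}\label{lem:vector}
There is a constant $C_3$ such that, if $\omega$ has size at most $N$, then
$$\phi(v)\ll\frac{N\min\{\|v\|,r\}^q}{\sigma\|v\|^n}\qquad\text{and}\qquad\sideset{}{'}\sum_{\|v\|\ge C_3\lambda_n}\phi(v)\ll\frac{Nr^q}{s\sigma}\quad\text{for all }x\in X.$$
If $r=\delta$ and $\omega=\one_{\|v\|\le\delta}$, the sum is at most $(1+O(\theta))(1-e^{-\chi})\kappa/(s\sigma)$.
\end{lem}
\begin{proof}
Let
$$\Psi(y)=\sum_{t\ge0}\exp\big(-st+\beta\,\#\{0\le j<t:\|ya^j\|\le r^*\}\big)\omega^*(ya^t).$$
By \eqref{eqn:shadow} we have $\phi(v)\le\E\Psi(v\mathbf g)=\int K(v,y)\Psi(y)\,dy$, where $K(v,\cdot)$ is the density of $v\mathbf g$. The function $K$ is continuous on pairs of nonzero vectors and homogeneous of degree $-n$. It vanishes unless $\frac12\le\|y\|/\|v\|\le2$. Since $\mathbf g$ preserves volume, $\int K(v,y)\,dv=1$.

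The times $j$ with $\|ya^j\|\le r^*$ form an interval. So on the ball $\{\|y\|\le r^*\}$ we have $\Psi(y)=\sum_te^{(\chi-\sigma)t}\omega^*(ya^t)$. Outside the ball, $\Psi(y)=e^{-sj}\Psi(ya^j)$ if the orbit of $y$ enters the ball at time $j$, and $\Psi(y)=0$ if it never does. Before entering, the norm is attained at a contracting coordinate, so the orbit spends $O(1)$ steps in each dyadic shell. Hence the integral of $\Psi$ over $\{R/2\le\|y\|\le2R\}$ is $\ll N\min\{R,r\}^q/\sigma$ for every $R$. This proves the first bound.

Summing over the entrance time gives $\int\Psi\ll Nr^q/(s\sigma)$. In the special case we can be more precise. The set of $y$ with $\|y\|\le r^*$, $\|ya^t\|\le r^*$ and $\|ya^{-1}\|>r^*$ has volume $(2r^*)^n(1-e^{-\chi})e^{-\chi t}$. Thus
$$\int\Psi=(1+o(1))\frac{(2r^*)^n(1-e^{-\chi})}{s\sigma}.$$

It remains to show that $\sum'_{\|v\|\ge C_3\lambda_n}K(v,y)\le(1+\theta)/(2\zeta(n))$ for every $y$. Let $m$ be the product of the first few primes. Tile $\R^n$ by translates of a fundamental parallelepiped of the lattice $mx$, of diameter $O(m\lambda_n)$. Each tile has volume $m^n$ and contains at most $m^n\prod_{l\mid m}(1-l^{-n})$ primitive vectors, the product being over primes. The sum is empty unless $\|y\|\ge C_3\lambda_n/2$, and then the tiles are small compared with $\|y\|$. The inequality follows by comparison with $\int K(v,y)\,dv$, if we choose first $m$ and then $C_3$ large.
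\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $\phi=\mathcal R_r\omega$ with $r\ge\delta$, and put $\hat\phi(x)=\sum'\phi(v)$. By Lemma~\ref{lem:vector} this function is locally bounded when $\omega$ has finite size. If $x\in X_{\ge M}$ then $\|v(x)\|\le r$. So \eqref{eqn:resolvent} gives
\begin{equation}\label{eqn:siegel}
\cL\hat\phi(x)\le\hat\phi(x)-\omega(v(x))+(e^\beta-1)\one_{X_{\ge M}}(x)\sideset{}{'}\sum_{v\ne\pm v(x)}\phi(v).
\end{equation}
All vectors in the last sum have norm at least $\lambda_2$. Those with $\|v\|\ge C_3\lambda_n$ are handled by the lemma. For the others we use the pointwise bound of the lemma. Counting lattice points in dyadic shells gives
$$\sideset{}{'}\sum_{\lambda_2\le\|v\|\le C_3\lambda_n}\|v\|^{-n}\ll\big(1+\log(\lambda_n/\lambda_2)\big)\lambda_1^{-1}\lambda_2^{1-n}.$$
For $n=2$ this is $O(1)$. For $n\ge4$ it is $O(\delta^\eta f)$ on $X_{\ge M}$, by \eqref{eqn:near}.

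\emph{The main term.} Let $\phi_0=\mathcal R_\delta\one_{\|v\|\le\delta}$. By (a) we can take $N\ll\delta^p$, so that $Nr^q/\sigma\ll\delta^{n/2}$. Note that $(e^\beta-1)(1-e^{-\chi})\to B^2$ as $M\to\infty$. If $C_a$ is large enough, the vectors with $\|v\|\ge C_3\lambda_n$ therefore contribute at most $(1-\theta)\one_{X_{\ge M}}$ to \eqref{eqn:siegel}. For $n\ge4$ we obtain
\begin{equation}\label{eqn:a}
\cL\hat\phi_0\le\hat\phi_0-\theta\one_{X_{\ge M}}+O(\delta^{n/2+\eta}f).
\end{equation}
For $n=2$ the error term is $O(\delta\one_{X_{\ge M}})$ instead. The constant function satisfies
\begin{equation}\label{eqn:b}
\cL1\le1-s/2+O(\one_{X_{\ge M}}).
\end{equation}
So for $n=2$ the function $\mathcal F=\hat\phi_0+\delta$ proves the theorem. From now on $n\ge4$.

\emph{Correction for short vectors.} Let $\phi_1=\mathcal R_{C_2\delta}\omega_1$. By (a), (b) and (c), the size of $\omega_1$ is $O(1)$. Since $q\ge n/2$, we get from \eqref{eqn:siegel} that
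\begin{equation}\label{eqn:c}
\cL\hat\phi_1\le\hat\phi_1-\omega_1(v(x))+O(\delta^{-n/2}\one_{X_{\ge M}})+O(\delta^\eta f).
\end{equation}

\emph{Correction for short dual vectors.} Dual vectors move by the inverse transposes of the steps. The identity \eqref{eqn:resolvent}, example (a) and Lemma~\ref{lem:vector} hold for this walk with $p$ and $q$ exchanged. By \eqref{eqn:gaps} there is $r\asymp\delta^{1/(n-1)}$ such that $\|w(x)\|\le r$ on $X_{\ge M}$. Let $\psi(x)$ be the value at $w(x)$ of the dual function $\mathcal R_r\omega_2$. As $q>\frac{n-1}2$, we have
$$\psi(x)\ll\psi^*(x):=\sigma^{-1}\delta^{(n-1)(q-\frac{n-1}2)}\min\{\lambda_n^{-1},r\}^p\lambda_n^n .$$
We claim that, uniformly on $X$,
\begin{equation}\label{eqn:d}
\cL\psi\le\psi-\omega_2(w(x))+o(f).
\end{equation}
If $g_{n-1}$ exceeds a suitable constant, then $\pm w(x_1)$ is the image of $w(x)$, and \eqref{eqn:d} follows from \eqref{eqn:resolvent}. Suppose that $g_{n-1}\ll1$. Since $\psi(x)\ge\omega_2(w(x))$ and $\cL\psi\ll\psi^*$, it suffices to show that $\psi^*=o(f)$. If $p\ge2$, then $\psi^*\ll\delta^c\lambda_n^n$ with
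$$c=(n-1)\Big(q-\frac{n-1}2\Big)+\frac{n-q}{n-1}-\frac n2\ge\frac1{2(n-1)},$$
the last expression being the value at $q=n/2$. If $p=1$, then $\psi^*\ll\sigma^{-1}\delta^{(n-1)^2/2}\lambda_n^{n-1}$, which is $o(\sigma\lambda_n^{n-1})$ because $(n-1)^2>2n$. In both cases \eqref{eqn:wall} gives $\psi^*=o(f)$.

\emph{Conclusion.} With $V$ as in Proposition~\ref{prop:V}, define
$$\mathcal F=\hat\phi_0+\delta^{\eta/4}+\delta^{(n+\eta)/2}\big(V+C_2\hat\phi_1+C_2\psi\big).$$
This function is locally bounded and is at least $\delta^{\eta/4}$. Combine Proposition~\ref{prop:V} with \eqref{eqn:a}--\eqref{eqn:d}. The terms $\omega_1$ and $\omega_2$ cancel, and we are left with
\begin{align*}
\cL\mathcal F-\mathcal F\le{}&-\big(\theta-O(\delta^{\eta/4})\big)\one_{X_{\ge M}}-(1-o(1))\,\delta^{(n+\eta)/2}f\\
&-\big(\tfrac12s\,\delta^{\eta/4}-C_2\delta^{(n+\eta)/2}\big).
\end{align*}
Since $s\asymp\delta^{n/2}$, all three terms are nonpositive for large $M$. This completes the proof.
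\end{proof}

\end{document}
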